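# Point sets with only a bounded number of edge-disjoint plane spanning paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every set of $n$ points in general position in the plane admits linearly many edge-disjoint plane spanning trees. For plane spanning paths, the number that can always be packed was known only to lie between $3$ and $\lceil n/3\rceil$. We prove that it is bounded by an absolute constant. The same construction gives the first sublinear upper bound for packing plane perfect matchings, improving $\lceil n/3\rceil$ to $n^{1/2+o(1)}$.

## 1. Introduction

Point sets are finite subsets of the plane in general position, that is, with no three points collinear. Edges are straight segments. A graph is *plane* if no two of its edges cross. Edges of different graphs may cross.

How many edge-disjoint plane spanning graphs of a given type does every $n$-point set admit? For trees the answer is linear. Biniaz and García [5] proved the lower bound $\lfloor n/3\rfloor$. Gehrunger's recent theorem on crossing families [6] gives $\Omega(n)$ trees of diameter at most three. Aichholzer et al. [2] used tree packings to build edge-disjoint plane networks with short edges, with the aim of spreading load over many edges.

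For paths and perfect matchings, the order of growth was unknown. Let $\mathrm{hp}(n)$ be the largest $k$ such that every $n$-point set admits $k$ edge-disjoint plane spanning paths. For even $n$, define $\mathrm{pm}(n)$ in the same way for plane perfect matchings. Points in convex position admit $\lfloor n/2\rfloor$ of either.

**Previous results.**

- Aichholzer et al. [1] proved $\mathrm{hp}(n)\ge2$ for $n\ge4$. They asked for either a proof that many paths always exist, or "point sets which contain only few edge-disjoint plane spanning paths".
- Kindermann, Kratochvíl, Liotta and Valtr [7] proved $3\le \mathrm{hp}(n)\le\lceil n/3\rceil$ for $n\ge10$.
- Biniaz, Bose, Maheshwari and Smid [4] proved $\log_2 n-O(1)\le \mathrm{pm}(n)\le\lceil n/3\rceil$.

To our knowledge, the bounds of [7] and [4] are the best previously known.

**New results.**

**Theorem 1.** *For every $n\ge10^6$ there are a set $P$ of $n$ points and a set $F$ of at most $30n$ edges on $P$ such that every plane spanning path of $P$ contains at least $n/30000$ edges of $F$. Consequently, $\mathrm{hp}(n)<10^6$ for all $n\ge2$.*

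Thus $\mathrm{hp}(n)=\Theta(1)$, which answers the question of [1]. The theorem also rules out load balancing by paths: every probability distribution on the plane spanning paths of $P$ uses some edge with probability more than $10^{-6}$. We have not optimized the constants.

**Theorem 2.** $\mathrm{pm}(n)\le n^{1/2+o(1)}$.

**Idea of the proof.** Most of our points are in convex position and are grouped into blocks. A plane matching between two blocks is a ladder of edges $a_ib_j$. If there were no other points, different values of the shift $i-j$ would give many edge-disjoint ladders.

We place extra points, called *blockers*, between the blocks. A single blocker caught between two rungs must be matched to one of the two blocks, and this changes the shift by $\pm1$. We position the blockers so that, outside a limited range of shifts, one of the two choices requires an edge from a sparse set. Avoiding that set forces the shift to drift. We then put two such arrangements back to back, so that every ladder is forced into an impossible drift when it is followed either forwards or backwards.

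Section 2 analyses this trap combinatorially, and Section 3 realizes it by points. Sections 4 and 5 prove the theorems.

## 2. The trap

### 2.1 Positions and gates

Fix integers $Q\ge7$ and $w\ge1$, and an odd positive integer $K$. Put
$$T=Qw,\qquad D=2T+1,\qquad N=KD,\qquad H=4Q+6 .$$

An *index* is one of the $N$ integers $i$ with $|i|\le (N-1)/2$. It can be written uniquely as $i=pD+\alpha$ with $|p|\le (K-1)/2$ and $|\alpha|\le T$. Define
$$y_i=p+z_\alpha,\qquad z_\alpha=\operatorname{sgn}(\alpha)\,5^{|\alpha|-T-1},$$
where $z_0=0$. The sequence $y_i$ is strictly increasing and satisfies $y_{-i}=-y_i$. Its maximum is $Y=(K-1)/2+1/5$.

Let $\Lambda=\{T-3,T-6,\dots,T-3w\}$. For an integer $c$, we define two sets of $w$ real numbers, called *thresholds*:

- the *forward gate at $c$* is $\{c+3\cdot5^{\ell-T-1}:\ell\in\Lambda\}$;
- the *backward gate at $c$* is $\{c-3\cdot5^{\ell-T-1}:\ell\in\Lambda\}$.

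In both cases $\ell$ is the *label* of the threshold. Among the integers $c$ with $|c|\le K-1$, place

- a forward gate at every $c\equiv 2,4,\dots,2Q+2\pmod H$;
- a backward gate at every $c\equiv -1,-3,\dots,-(2Q+1)\pmod H$.

Let $\Theta$ be the union of these gates. No two gates are at consecutive integers, so there are at most $K$ gates and $|\Theta|\le Kw$. Every $\theta\in\Theta$ satisfies $|\theta|<2Y$.

Let $e=(i,j)$ be a pair of indices, with $i=pD+\alpha$ and $j=qD+\beta$. Its *level* is $\kappa(e)=p+q$. A threshold $\theta$ *precedes* $e$ if $\theta<y_i+y_j$. Since $|y_i+y_j-\kappa(e)|\le2/5$, we have:

$$\text{a threshold of a gate at } c \text{ precedes } e \text{ if } \kappa(e)>c, \text{ and does not if } \kappa(e)<c. \tag{1}$$

Define
$$\Phi_c(e)=\operatorname{dist}(i-j,\;cD+2D\mathbb Z),\qquad \Psi_c(e)=i+j+\Phi_c(e).$$
These integer-valued functions are symmetric in $i$ and $j$, and depend on $c$ only through its parity. Moreover $\Phi_0+\Phi_1=D$.

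**Lemma 3.** *Let $\theta$ be the threshold with label $\ell$ in a forward gate at $c$, and put $\lambda(\theta)=cD+2\ell$. For every pair $e=(i,j)$ we have $\theta\ne y_i+y_j$, and:*

1. *if $\theta$ precedes $e$, then $\lambda(\theta)<\Psi_c(e)$;*
2. *the converse holds whenever $\Phi_c(e)\le T+w$.*

*Proof.* We show that
$$\theta \text{ precedes } e\iff i+j>cD\ \text{ and }\ \Psi_c(e)>cD+2\ell. \tag{2}$$

If $\kappa(e)<c$, then $i+j\le(c-1)D+2T<cD$. Both sides of (2) are false.

If $\kappa(e)>c$, then $\theta$ precedes $e$ and $i+j>cD$. For $\kappa(e)=c+1$ we have $\Phi_c(e)=D-|\alpha-\beta|$, so
$$\Psi_c(e)-cD=2D+2\min(\alpha,\beta)>2T.$$
For $\kappa(e)\ge c+2$ we already have $i+j-cD>2T$. Both sides of (2) are true.

If $\kappa(e)=c$, then $\Phi_c(e)=|\alpha-\beta|$. The right side of (2) says that $\alpha+\beta>0$ and $\max(\alpha,\beta)>\ell$. If either condition fails, then $z_\alpha+z_\beta\le2\cdot5^{\ell-T-1}$. If both hold, say with $\alpha\ge\beta$, then $\alpha\ge\ell+1$ and $\beta\ge-(\alpha-1)$. Hence
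$$z_\alpha+z_\beta\ge\tfrac45z_\alpha\ge4\cdot5^{\ell-T-1}.$$

This proves (2), and in every case $\theta\neq y_i+y_j$. Statement 1 follows.

For statement 2, note that $Q\ge7$ gives $T+w\le2(T-3w)\le2\ell$. So if $\Phi_c(e)\le T+w$, the second inequality on the right of (2) implies the first. ∎

By the symmetry $y_{-i}=-y_i$, no backward threshold equals a sum $y_i+y_j$ either.

### 2.2 Ladders

Take abstract vertices $a_i$ and $b_i$ for each index $i$, and a *blocker* $x_\theta$ for each $\theta\in\Theta$. We distinguish two kinds of edges.

- The *short* edges are those of the form $a_ia_{i+1}$ or $b_ib_{i+1}$.
- Let $\theta$ have label $\ell$. The edges $x_\theta a_i$ and $x_\theta b_i$ are *special* if $\theta$ is forward and $i\equiv\ell$ or $\ell+1\pmod D$, or if $\theta$ is backward and $i\equiv-\ell$ or $-\ell-1\pmod D$.

Each blocker lies on $4K$ special edges. Hence
$$\text{there are at most } 4K^2w \text{ special edges.} \tag{3}$$

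Let $e=(i,j)$ and $e'=(i',j')$ satisfy $i<i'$ and $j<j'$. The *step* from $e$ to $e'$ consists of

- the vertices $a_u$ with $i<u<i'$,
- the vertices $b_v$ with $j<v<j'$, and
- the blockers $x_\theta$ with $y_i+y_j<\theta<y_{i'}+y_{j'}$.

A *ladder* is a sequence of pairs $e_1,\dots,e_m$, called *rungs*, strictly increasing in both coordinates, together with a perfect matching of each step between consecutive rungs. Every edge of these matchings must be short or incident with a blocker. The *cost* of a step is the number of short or special edges in its matching. The cost of the ladder is the sum of the costs of its steps.

Consider a step with $r$ blockers, cost $f$, and $\sigma=(i'-i-1)+(j'-j-1)$ other vertices. Each of these $\sigma$ vertices is matched to a blocker or by a short edge. Therefore
$$\sigma\le r+2f,\qquad \sigma+r\text{ is even}. \tag{4}$$

The next lemma, like Lemma 3, does not depend on where the gates were placed.

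**Lemma 4 (drift).** *Consider a step of a ladder from $e$ to $e'$, with $r$ blockers and cost $f$. Suppose that all its blockers come from forward gates at integers of the same parity as $c$, and that $\Phi_c(e)\le T+w$. Then*
$$\Phi_c(e')\le\Phi_c(e)-r+6f .$$

*Proof.* Write $\Phi=\Phi_c$ and $\Psi=\Psi_c$. The step changes $i-j$ by at most $\sigma$ and increases $i+j$ by $\sigma+2$. Hence
$$|\Phi(e')-\Phi(e)|\le\sigma,\qquad \Psi(e')-\Psi(e)\le2\sigma+2 .$$
By Lemma 3, each blocker $x_\theta$ of the step satisfies
$$\Psi(e)\le\lambda(\theta)<\Psi(e'). \tag{5}$$

These integers $\lambda(\theta)$ differ pairwise by at least $6$. Indeed, labels within a gate differ by at least $3$, and values from different gates of equal parity differ by at least $2D-6w$. Thus $6(r-1)\le2\sigma+1$, and so $3(r-1)\le\sigma\le r+2f$. Since $r$ and $f$ are integers, $r\le f+1$.

If $f\ge1$, then $r\le2f$, and
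$$\Phi(e')-\Phi(e)\le r+2f\le-r+6f.$$

If $f=0$, then $r\le1$, and (4) gives $\sigma=r$. For $r=0$ the value of $\Phi$ does not change. For $r=1$ we may assume by symmetry that $e'=(i+2,j+1)$. The single blocker $x_\theta$ is then matched to $a_{i+1}$, and $\Phi$ changes by $\pm1$.

Suppose that $\Phi$ increases. Then $\Phi(e)=i-j-c'D$ for some $c'\equiv c\pmod2$. Hence $\Psi(e)=2i-c'D$ and $\Psi(e')=\Psi(e)+4$. Write $\lambda(\theta)=c''D+2\ell$, where $\ell$ is the label of $\theta$ and $c''\equiv c\pmod 2$. By (5),
$$\frac{c'+c''}{2}\,D+\ell\in\{i,\,i+1\}.$$
So $i+1\equiv\ell$ or $\ell+1\pmod D$, and the edge $x_\theta a_{i+1}$ is special. This contradicts $f=0$. Thus $\Phi$ decreases by $1$, as required. ∎

**Lemma 5 (trap).** *Every ladder with more than $(H-1)D$ rungs has cost at least $w/6$.*

*Proof.* Suppose that such a ladder $e_1,\dots,e_m$ has cost $\omega<w/6$.

*Each step raises the level by at most $2$.* For a step from $e$ to $e'$,
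$$0\le\kappa(e')-\kappa(e)\le\Big\lceil\frac{i'-i}{D}\Big\rceil+\Big\lceil\frac{j'-j}{D}\Big\rceil\le\frac\sigma D+2 .$$
By (1), its blockers come from at most $\sigma/D+3$ gates. Since $D>14w$, (4) gives
$$\sigma\le w\Big(\frac\sigma D+3\Big)+2\omega\le\frac{\sigma}{14}+\frac{10w}{3}.$$
Hence $\sigma<4w<D$, and so $\kappa(e')-\kappa(e)\le2$.

*The ladder passes through a full period of gates.* Each coordinate increases by at least $(H-1)D$ along the ladder. Hence $\kappa(e_m)-\kappa(e_1)\ge2(H-1)$. The interval
$$[\kappa(e_1)+2Q+2,\ \kappa(e_m)-2Q-3]$$
therefore contains at least $H$ integers. Let $c_0$ be a multiple of $H$ in it, and note that $c_0$ is even. Since levels rise by at most $2$ per step, there are rungs $e^-,e^0,e^+$ with
$$
\begin{aligned}
\kappa(e^-)-c_0&\in\{-2Q-3,\,-2Q-2\},\\
\kappa(e^0)-c_0&\in\{0,\,1\},\\
\kappa(e^+)-c_0&\in\{2Q+3,\,2Q+4\}.
\end{aligned}
$$
None of these six levels carries a gate. By (1), the blockers between $e^0$ and $e^+$ are exactly those of $Q+1$ forward gates at even integers. The blockers between $e^-$ and $e^0$ are exactly those of $Q+1$ backward gates at odd integers. Each of these two parts has $(Q+1)w=T+w$ blockers.

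*One of the two parts is impossible.* Since $\Phi_0(e^0)+\Phi_1(e^0)=2T+1$, one of the summands is at most $T$.

Suppose that $\Phi_0(e^0)\le T$. Apply Lemma 4 successively to the steps from $e^0$ to $e^+$. Its hypothesis holds each time, because inductively $\Phi_0\le T+6\omega<T+w$. We obtain
$$0\le\Phi_0(e^+)\le T-(T+w)+6\omega<0,$$
a contradiction.

Suppose instead that $\Phi_1(e^0)\le T$. Negate all indices and thresholds, and reverse the order of the rungs. This turns backward gates at odd integers into forward gates at odd integers. It preserves steps, short edges, special edges and $\Phi_1$. The same argument, applied with $\Phi_1$ from $-e^0$ to $-e^-$, gives a contradiction. ∎

## 3. Realizing the trap by points

Let $\Gamma(t)=(t,t^2)$. At abscissa $\mu$, the line through $\Gamma(s)$ and $\Gamma(t)$ has height
$$\mu^2+(\mu-s)(t-\mu). \tag{6}$$

Let $S\subset\mathbb R$ be finite, with $|S|\ge3$. Its *chords* are the segments $\Gamma(g)\Gamma(g')$ with distinct $g,g'\in S$. Call $S$ *admissible* if

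- no element of $S$ is the average of two distinct elements, and
- the midpoint of a chord never lies on another chord.

For example, $\{0,1,3\}$ is admissible. Theorem 1 needs only this example and the case $J=1$ of the following lemma. The iteration is used for Theorem 2, where many pairs of blocks must share their blockers.

**Lemma 6.** *Let $S$ be admissible, with $L=|S|$ and $\Delta=|S-S|$. Let $J\ge1$ and $Z\ge0$ be integers, and put*
$$B=L^J,\qquad R=\binom L2\sum_{h=1}^JL^{J-h}\Delta^{h-1}.$$
*There is a set $P$ in general position consisting of $B$ blocks of $N$ points each, $R|\Theta|$ blockers, and $Z$ padding points, with the following properties.*

**(P1)** *The block points are exactly the vertices of $\operatorname{conv}P$. Each block is consecutive along the boundary, and its convex hull contains no other point of $P$.*

**(P2)** *Any two blocks can be indexed as $A=\{a_i\}$ and $A'=\{b_j\}$, in opposite directions along the boundary, so that the following holds. The other points of $P$ in $\operatorname{conv}(A\cup A')$ are exactly $|\Theta|$ blockers $x_\theta$, $\theta\in\Theta$. For $i<i'$ and $j<j'$, the blocker $x_\theta$ lies between the segments $a_ib_j$ and $a_{i'}b_{j'}$ if and only if $y_i+y_j<\theta<y_{i'}+y_{j'}$.*

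*Proof.* We work in $J$ rounds. We maintain a finite set $U\subset\mathbb R$ of *centres*, a scale $\eta>0$, and a set of blockers. The block with centre $u$ consists of the $N$ points $\Gamma(u+\eta y_i)$. There are three invariants.

**(a)** Distinct elements of $U-U$ differ by more than $4\eta Y$. In particular, the blocks occupy disjoint arcs of the parabola.

**(b)** The abscissa of every blocker is at distance more than $\eta Y$ from every centre.

**(c)** For centres $u<v$, put $a_i=\Gamma(u+\eta y_i)$ and $b_j=\Gamma(v-\eta y_j)$. The convex hull of these two blocks contains exactly $|\Theta|$ blockers $x_\theta$, all in its interior. The point $x_\theta$ is strictly above the line $a_ib_j$ if $\theta<y_i+y_j$, and strictly below it otherwise. Every blocker lies in such a hull.

Start with $U=\{0\}$, $\eta=1$ and no blockers.

*One round.* Take $\varepsilon>0$ sufficiently small. For $g\in S$, the affine map
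$$\varphi_g(x,y)=(g+\varepsilon x,\ g^2+2g\varepsilon x+\varepsilon^2y)$$
sends $\Gamma(t)$ to $\Gamma(g+\varepsilon t)$ and preserves the relation of being above a line. Take the images of the current configuration under these $L$ maps, and call them *copies*. The new set of centres is $S+\varepsilon U$, and the new scale is $\varepsilon\eta$.

For each $g<g'$ in $S$, put $\mu=(g+g')/2$ and $d=(g'-g)/2$. Add the *new* blockers
$$\big(\mu,\ \mu^2+d^2+\varepsilon d(\delta-\eta\theta)\big),\qquad \delta\in U-U,\quad\theta\in\Theta. \tag{7}$$
As $\varepsilon\to0$, copy $g$ shrinks to $\Gamma(g)$, and the points (7) tend to the midpoint of the chord $\Gamma(g)\Gamma(g')$.

The new difference set is $(S-S)+\varepsilon(U-U)$. For small $\varepsilon$ it has $\Delta\,|U-U|$ elements and satisfies (a). Invariant (b) is inherited within each copy and is clear between different copies. It holds for the new blockers because $\mu\notin S$.

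For two blocks in the same copy, (c) is inherited. Their hull shrinks to $\Gamma(g)$, so it contains no blocker from outside that copy.

Now let $A$ and $A'$ have centres $g+\varepsilon u$ and $g'+\varepsilon v$, where $g<g'$ and $u,v\in U$. Their hull tends to the chord $\Gamma(g)\Gamma(g')$. By strict convexity of the parabola and admissibility, it misses all other copies and all new blockers of other chords.

The hull also misses the blockers of copy $g$. To see this, apply $\varphi_g^{-1}$. Then $A$ becomes the old block with centre $u$, while the points of $A'$ have abscissa $O(1/\varepsilon)$ and ordinate $\Omega(1/\varepsilon^2)$. Suppose an old blocker equals $(1-t)a+tb$, with $0\le t\le1$ and with $a$ and $b$ in the respective convex hulls of these two sets. Comparing ordinates gives $t=O(\varepsilon^2)$. The blocker's abscissa is then within $\eta Y+O(\varepsilon)$ of $u$, which contradicts (b) for small $\varepsilon$. The same argument applies to copy $g'$.

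It remains to consider the points (7). By (6), the line $a_ib_j$ has height
$$\mu^2+d^2+\varepsilon d\big(v-u-\eta(y_i+y_j)\big)+O(\varepsilon^2)$$
at abscissa $\mu$. At that abscissa, the hull is the vertical segment between the two extreme lines, which have $y_i+y_j=\pm2Y$. Since $|\theta|<2Y$ and $\theta\ne y_i+y_j$, the points (7) with $\delta=v-u$ are interior to the hull and lie on the required side of each line $a_ib_j$. If $\delta\ne v-u$, then (a) gives $|\delta-\eta\theta-(v-u)|>2\eta Y$, so the point is outside the hull. Finally, every $\delta\in U-U$ equals $v-u$ for some choice of blocks. This proves (c).

*Conclusion.* Round $h$ makes $L$ copies of the existing blockers and adds $\binom L2\Delta^{h-1}|\Theta|$ new ones. This gives $R|\Theta|$ blockers in total.

Choose a closed disc in the interior of $\operatorname{conv}\Gamma(S)$ that misses all chords. If $\varepsilon$ is small enough in the last round, this disc is interior to the hull of all block points and misses the hull of every pair of blocks. Put the padding points in it.

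All conditions on blockers and padding points are open. A small perturbation of these points therefore gives general position. Properties (P1) and (P2) follow from (a)–(c). ∎

For each pair of blocks, (P2) identifies points of $P$ with the vertices of Section 2.2. This defines the short edges of each block and the special edges of each pair of blocks.

**Observation 7.** *Let $M$ be a plane matching on $P$, and let $A,A'$ be two blocks. The edges $a_ib_j$ of $M$ can be ordered so that both indices increase. A run of consecutive edges in this order, with the edges of $M$ inside its steps, is a ladder, provided that*

- *$M$ covers all vertices of these steps, and*
- *every edge of $M$ inside a step with both ends in one block is short.*

*Proof.* Edges $a_ib_j$ and $a_{i'}b_{j'}$ with $i<i'$ and $j>j'$ would cross, which gives the order.

The part of $\operatorname{conv}P$ between two consecutive edges lies in $\operatorname{conv}(A\cup A')$. Apart from their four endpoints, it contains exactly the vertices of the corresponding step. An edge of $M$ at such a vertex cannot leave this region without crossing one of the two edges. So $M$ induces a perfect matching of the step. None of its edges joins $A$ to $A'$, because the two edges were consecutive. ∎

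## 4. Spanning paths: proof of Theorem 1

Apply Lemma 6 with $S=\{0,1,3\}$, $J=1$, $Q=7$ and $K=101$. Then
$$B=R=3,\qquad H=34,\qquad D=14w+1,\qquad N=101D.$$
Let $\gamma\le101$ be the number of gates, which does not depend on $w$. Without padding, the set has $303+(4242+3\gamma)w$ points.

Given $n\ge10^6$, take the largest $w$ for which this number is at most $n$. Add $Z<4545$ padding points to get exactly $n$ points. Then
$$w\ge200,\qquad 4242\,w\le n\le4600\,w .$$

Let $F$ consist of the short edges of the three blocks and the special edges of the three pairs of blocks. By (3),
$$|F|\le3N+12K^2w=126654\,w+303\le30n .$$

Let $\pi$ be a plane spanning path of $P$. We show that $\pi$ contains at least $w/6\ge n/30000$ edges of $F$. We use the following standard fact.

> $(\ast)$ If an edge $uv$ of $\pi$ joins two vertices of $\operatorname{conv}P$ and has points of $P$ strictly on both sides, then each open side contains an endpoint of $\pi$.

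Indeed, deleting $u$ and $v$ leaves at most two subpaths, each containing an endpoint of $\pi$. Neither subpath can pass from one side to the other without crossing $uv$.

Take every other edge of $\pi$, starting with the first. This gives a plane matching $M$ that covers all points except possibly one endpoint of $\pi$. Suppose for a contradiction that $|M\cap F|<w/6$.

One of the three blocks, say $A$, contains no endpoint of $\pi$. So $M$ covers $A$. By (P1) and $(\ast)$, every edge of $M$ inside $A$ is short. These edges cover fewer than $w/3$ points. At most $303w+4545$ points of $A$ are matched to blockers or padding points. The number of points of $A$ matched to the other two blocks is therefore at least
$$101D-304w-4545\ge68D .$$
Hence $M$ has at least $34D$ edges between $A$ and a single block $A'$.

Order these edges as in Observation 7, and discard the first and the last. More than $33D=(H-1)D$ edges remain, and each has points of $P$ on both sides. By $(\ast)$, one endpoint of $\pi$ lies before the first remaining edge, and the other lies after the last.

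Thus no step between the remaining edges contains an endpoint of $\pi$, and $M$ covers all vertices of these steps. Moreover, an edge inside a step with both ends in one block must be short. Otherwise it would cut off a nonempty set of vertices of that step, and by $(\ast)$ this set would contain an endpoint of $\pi$.

By Observation 7, the remaining edges form a ladder. By Lemma 5, its cost is at least $w/6$. This contradicts $|M\cap F|<w/6$ and proves the first assertion.

It follows that $P$ admits at most $30\cdot30000<10^6$ edge-disjoint plane spanning paths. For $2\le n<10^6$, counting edges gives $\mathrm{hp}(n)\le n/2$. ∎

## 5. Perfect matchings: proof of Theorem 2

Matchings have no analogue of $(\ast)$, so we need many blocks while keeping the number of blockers small. This requires admissible sets with few differences. We use Behrend's sphere construction [3], which Pach [8] used in a similar way to obtain point sets with few midpoints.

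**Lemma 8.** *For every $\xi>0$ there is an admissible set $S$ with $|S-S|\le|S|^{1+\xi}$.*

*Proof.* Squared norms take at most $\nu m^2$ values on $\{1,\dots,m\}^\nu$. So some sphere contains a subset $V$ of this grid with $|V|\ge m^{\nu-2}/\nu$. Also $|V-V|\le(2m)^\nu$. Choose $\nu$ with $(\nu-2)(1+\xi)>\nu$, and then choose $m$ large. This gives $|V|\ge3$ and $|V-V|\le|V|^{1+\xi}$.

Let $\tau\in\mathbb R^\nu$ have algebraically independent coordinates, and put $S=\{\langle\tau,v\rangle:v\in V\}$. The map $v\mapsto\langle\tau,v\rangle$ is injective on $\mathbb Q^\nu$. Hence $|S|=|V|$ and $|S-S|=|V-V|$. The midpoint of two distinct points of a sphere is not on the sphere, which gives the first admissibility condition.

For the second, suppose that the midpoint of the chord belonging to $v,v'\in V$ lies on the chord belonging to $u,u'\in V$. Put $\bar v=(v+v')/2$. By (6),
$$\langle\tau,\bar v-u\rangle\,\langle\tau,u'-\bar v\rangle=\tfrac14\langle\tau,v'-v\rangle^2 .$$
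By algebraic independence, this is an identity of polynomials in $\tau$. By unique factorization, $\bar v-u$ and $u'-\bar v$ are parallel to $v'-v$. So $u$ and $u'$ lie on the line $vv'$, which meets the sphere only in $v$ and $v'$. The two chords therefore coincide. ∎

**The point set.** Fix $0<\xi<1/10$ and a set $S$ as in Lemma 8. Implied constants below depend only on $\xi$. Let $n$ be large and even, and choose $J$ so that $B=L^J$ satisfies $\sqrt n\le B<L\sqrt n$. Since $L\le\Delta\le L^{1+\xi}$,
$$R\le JL^2\Delta^{J-1}=O(B^{1+2\xi}).$$
Put
$$Q=\max\{7,\lceil10R/B\rceil\},\qquad K=20H+1 .$$
Both are $O(n^\xi)$.

Without padding, the set in Lemma 6 has $BK+(2BKQ+R\gamma)w$ points, where $\gamma\le K$ is the number of gates. The coefficient of $w$ is at most $3BKQ=O(n^{1/2+2\xi})$. Take the largest $w$ giving at most $n$ points, and pad to exactly $n$ points. For large $n$ we have $w\ge30$. Hence
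$$Z<3BKQ\le BN/20,\qquad R|\Theta|\le RKw\le BN/20 .$$
So at most $BN/10$ points lie outside the blocks. Also $N\le n/B\le\sqrt n$.

Suppose that this set has $k$ edge-disjoint plane perfect matchings. We show that
$$k\le\max\{20N,\ 120K^2B\}. \tag{8}$$
We may assume $k\ge20N$.

**Few blocks contain an edge.** This part is the hull-edge count of [4], applied to each block. Call a block *dirty* for a matching $M$ if some edge of $M$ has both ends in it, and *clean* otherwise.

In a dirty block, take such an edge with the smallest index difference. By (P1), the points it cuts off must be matched among themselves. By minimality there are no such points, so the edge is short.

A block has $N-1$ short edges, so it is dirty for fewer than $N$ of the $k$ matchings. Consequently, fewer than $10N\le k/2$ matchings have more than $B/10$ dirty blocks.

**The other matchings contain many long ladders.** Let $M$ be one of the at least $k/2$ matchings with at most $B/10$ dirty blocks. It has at least $BN/2$ edges. At most $BN/10$ of them meet a dirty block, and at most $BN/10$ meet a point outside the blocks. So at least $3BN/10$ edges join two distinct clean blocks.

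The pairs of blocks joined by $M$ form an outerplanar graph, because edges between interleaving pairs would cross. There are therefore fewer than $2B$ such pairs.

Call a pair of clean blocks *heavy* for $M$ if it is joined by at least $N/20$ edges. The other pairs of clean blocks account for at most $BN/10$ edges, and each pair accounts for at most $N$. Thus $M$ has at least $B/5$ heavy pairs.

**Counting special edges.** By Observation 7, each heavy pair carries a ladder with at least $N/20\ge HD$ rungs. This ladder has no short edges, since both blocks are clean. By Lemma 5, it contains at least $w/6$ special edges of that pair.

By (3) and edge-disjointness, a given pair of blocks is therefore heavy for at most $24K^2$ matchings. Double counting gives
$$\frac k2\cdot\frac B5\le24K^2\binom B2,$$
so $k\le120K^2B$. This proves (8).

Hence $\mathrm{pm}(n)=O(n^{1/2+2\xi})$. Since $\xi$ can be arbitrarily small, Theorem 2 follows. ∎

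## 6. Open problems

Theorem 1 determines the order of $\mathrm{hp}(n)$ but not its value. Does every sufficiently large point set admit four edge-disjoint plane spanning paths? For matchings, a gap remains between $\log_2 n-O(1)$ and $n^{1/2+o(1)}$. Finally, the guaranteed packing number is linear for arbitrary trees and bounded for trees of maximum degree two. Is it linear for trees of some fixed maximum degree?
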